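\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\ccc}[1]{{\overline{#1}^{\rm c}}}
\newcommand{\ovl}{\overline}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the rational Hilbert-Mumford Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

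\begin{abstract}
Let a reductive group $G$ act on an affine variety over an arbitrary field $k$.
Bate, Herpel, Martin and R\"ohrle proved that the cocharacter-closure of a
$G(k)$-orbit contains exactly one cocharacter-closed orbit, and that a single
limit suffices to reach it. We give a short proof, which uses neither
stabilizers nor induction. Among the $k$-defined cocharacters along which a
given point has a limit, we take any one whose fixed point set is minimal.
Existence and uniqueness then follow from the same calculation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a reductive group $G$, not necessarily connected, acting on an affine
variety $V$. Over an algebraically closed field, each orbit closure
$\ovl{G\cdot v}$ contains exactly one closed orbit, and by the Hilbert-Mumford
Theorem \cite[Thm.~1.4]{kempf} one can pass from $v$ to that orbit by taking the
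limit along a cocharacter. Bate, Herpel, Martin and R\"ohrle \cite{BHMR} found a
form of this statement that holds for $G(k)$-orbits when $G$, $V$ and the action
are defined over any field $k$. The purpose of this note is to give a simpler
proof of their theorem.

We write $Y_k(G)$ for the set of cocharacters of $G$ defined over $k$. For
$\lambda\in Y_k(G)$, let $V^\lambda$ be the closed set of points of $V$ fixed by
$\IM(\lambda)$, and put
\[
 x_\lambda:=\lim_{a\to 0}\lambda(a)\cdot x
\]
for those $x\in V$ for which the limit exists. Points of $V$ are
$\ovl k$-points; they are never assumed to be rational.

\begin{defn}[{\cite[Def.~1.2]{BHMR}}]
A set $Z\subseteq V$ is \emph{cocharacter-closed} (over $k$) if it contains every
limit $z_\lambda$ with $z\in Z$ and $\lambda\in Y_k(G)$. The
\emph{cocharacter-closure} $\ccc{Z}$ of any $Z\subseteq V$ is the intersection of
the cocharacter-closed sets containing $Z$.
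\end{defn}

\begin{thm}[{\cite[Thm.~1.3]{BHMR}}]
\label{thm:HM}
For every $v\in V$, the set $\ccc{G(k)\cdot v}$ contains exactly one
cocharacter-closed $G(k)$-orbit $\OO$, and $v_\lambda\in\OO$ for some
$\lambda\in Y_k(G)$.
\end{thm}

Our proof chooses $\lambda$ at the outset.

\begin{defn}
A cocharacter $\lambda\in Y_k(G)$ is \emph{minimal for $v$} if $v_\lambda$ exists
and there is no $\sigma\in Y_k(G)$ such that $v_\sigma$ exists and
$V^\sigma\subsetneq V^\lambda$.
\end{defn}

Every $v$ has a minimal cocharacter, because the limit along the trivial
cocharacter exists and $V$ is a noetherian space. So Theorem~\ref{thm:HM} is
contained in the following more precise statement.

\begin{thm}
\label{thm:main}
Let $v\in V$ and let $\lambda$ be minimal for $v$. Then:
\begin{itemize}
\item[(i)] every $G(k)$-orbit that meets $\ccc{G(k)\cdot v}$ contains a point $x$
with $x_\lambda=v_\lambda$;
\item[(ii)] $G(k)\cdot v_\lambda$ is the unique cocharacter-closed $G(k)$-orbit in
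$\ccc{G(k)\cdot v}$.
\end{itemize}
\end{thm}

The only earlier proof of Theorem~\ref{thm:HM} that we know is the original one,
which later papers such as \cite{BMR} and \cite{BBMRV} quote. It rests on a
technical result \cite[Prop.~4.1]{BHMR}: a point whose orbit is not
cocharacter-closed has a limit whose stabilizer has larger $k$-rank. Iterating
this gives existence. A second argument gives uniqueness among the orbits reached
in one step, and a third shortens an arbitrary chain of limits by induction.
We replace all four steps by Proposition~\ref{prop:key}, whose proof takes a few
lines. It shows at once that $G(k)\cdot v_\lambda$ and
$G(k)\cdot\{x\mid x_\lambda=v_\lambda\}$ are both cocharacter-closed, and
$\ccc{G(k)\cdot v}$ lies between these two sets. We quote only three textbook
facts about parabolic subgroups, listed in Section~\ref{ssec:red}.

Several ingredients come from earlier work. Levy \cite[Thm.~3.4]{levy} proved,
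for $k$ perfect and $v\in V(k)$, that the limits $v_\lambda$ with closed geometric
orbit are all $G(k)$-conjugate. He also considered the cocharacters that minimize
$\dim V^\lambda$ among those having such a limit \cite[Def.~3.5]{levy}; here
nothing is assumed about the orbit of the limit, and its cocharacter-closedness
is deduced from minimality. Serre makes a similar use of minimal parabolic
subgroups to semisimplify a subgroup of $G(k)$ \cite[Prop.~3.3]{serre}. Moving two
cocharacters into a common torus is a standard device, found in \cite{kempf} and
\cite{BHMR}. Lemma~\ref{lem:position} is a form of the refined Bruhat
decomposition. The factorization behind it has a counterpart in the proof of
\cite[Prop.~4.1]{BHMR}, and our use of it in Proposition~\ref{prop:key}(ii) follows
an idea of Bate, Martin, R\"ohrle and Tange \cite[Lem.~2.13]{BMRT}. The weight
calculations in Lemma~\ref{lem:limits} are well known
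(\cite[Lem.~2.15]{BMRT}, \cite[Lem.~2.7]{BHMR}); we include their proof.

Section~\ref{sec:prelims} contains the two lemmas, and Section~\ref{sec:HM} the
proof of Theorem~\ref{thm:main}. The remaining sections are not needed for the
proof. In Section~\ref{sec:ascent} we recover the other results that \cite{BHMR}
draws from its technical proposition, as well as that proposition itself.
Section~\ref{sec:ex} gives two examples.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}

From now on $k$ is any field, $G$ is a smooth affine $k$-group whose identity
component $G^0$ is reductive, and $V$ is an affine $G$-variety. To say that
$x_\lambda$ exists means that $a\mapsto\lambda(a)\cdot x$ extends to a morphism
$\mathbb A^1\to V$. Its value at $0$ is $x_\lambda$, which lies in $V^\lambda$.
The group $G(k)$ acts on $Y_k(G)$ by $(g\cdot\lambda)(a)=g\lambda(a)g^{-1}$. Two
cocharacters \emph{commute} if their images do, and we then write their pointwise
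product additively.

\subsection{Reductive groups}
\label{ssec:red}

Let $\lambda\in Y_k(G)$ act on $G^0$ by conjugation, and set
\[
 P_\lambda=\{g\in G^0\mid g_\lambda\text{ exists}\},\qquad
 L_\lambda=(G^0)^\lambda,\qquad
 U_\lambda=\{g\in G^0\mid g_\lambda=1\}.
\]
Then $P_\lambda$ is a parabolic $k$-subgroup of $G^0$ with unipotent radical
$U_\lambda$. We use the following facts.
\begin{itemize}
\item[(F1)] $P_\lambda=U_\lambda\rtimes L_\lambda$ as $k$-groups, and
multiplication $P_\lambda\times U_{-\lambda}\to G$ is an open immersion defined
over $k$ \cite[Prop.~2.1.8]{CGP}. In particular,
$P_\lambda(k)\cdot\lambda=U_\lambda(k)\cdot\lambda$.
\item[(F2)] Any two parabolic $k$-subgroups of $G^0$ contain a common maximal
$k$-split torus of $G^0$ \cite[Prop.~20.7]{borel}.
\item[(F3)] The maximal $k$-split tori of $P_\lambda$ are $P_\lambda(k)$-conjugate
\cite[Thm.~C.2.3]{CGP}.
\end{itemize}

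\begin{lem}
\label{lem:position}
Let $\lambda,\mu\in Y_k(G)$. There exist $u\in U_\lambda(k)$ and $p\in U_\mu(k)$
such that $\nu:=(up)\cdot\mu$ commutes with $\lambda$ and $u\in U_{-\nu}$.
\end{lem}

\begin{proof}
By (F2), $P_\lambda\cap P_\mu$ contains a maximal $k$-split torus $S$ of $G^0$. By
(F3) and (F1), there are $h\in U_\lambda(k)$ and $p'\in U_\mu(k)$ such that
$h^{-1}\cdot\lambda$ and $p'\cdot\mu$ take values in $S$. So $\nu:=(hp')\cdot\mu$
commutes with $\lambda$.

Conjugation by $\IM(\lambda)$ therefore preserves the open set
$\Omega=P_\nu U_{-\nu}$ and commutes with the projection
$\pi\colon\Omega\to U_{-\nu}$. As $h_\lambda=1\in\Omega$, the element $h$ cannot lie
in the closed $\IM(\lambda)$-stable set $G\setminus\Omega$. Thus $h=qu$ with
$q\in P_\nu(k)$ and $u=\pi(h)\in U_{-\nu}(k)$, by (F1). We have
$u_\lambda=\pi(h_\lambda)=1$, so $u\in U_\lambda(k)$. Finally,
$P_\nu=hP_\mu h^{-1}$, so $u^{-1}h=h^{-1}qh\in P_\mu(k)$. Hence
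$u^{-1}\cdot\nu=(u^{-1}hp')\cdot\mu$ lies in
$P_\mu(k)\cdot\mu=U_\mu(k)\cdot\mu$, and this gives $p$.
\end{proof}

\subsection{$G$-varieties and limits}

Suppose that $x_\lambda$ exists. Then so do the limits
\begin{equation}
\label{eq:rules}
 (g\cdot x)_{g\cdot\lambda}=g\cdot x_\lambda\quad(g\in G(k)),
 \qquad\qquad
 (u\cdot x)_\lambda=x_\lambda\quad(u\in U_\lambda).
\end{equation}
The first formula is immediate, and the second holds because
$\lambda(a)u\cdot x=(\lambda(a)u\lambda(a)^{-1})\cdot(\lambda(a)\cdot x)$.

\begin{lem}
\label{lem:limits}
Let $\lambda,\nu\in Y_k(G)$ commute, and let $x\in V$.
\begin{itemize}
\item[(i)] If $x_\lambda$ and $x_\nu$ exist, then $(x_\lambda)_\nu$ and
$(x_\nu)_\lambda$ exist and are equal.
\item[(ii)] For large $N$, the cocharacter $\sigma=N\lambda+\nu\in Y_k(G)$ satisfies
$V^\sigma=V^\lambda\cap V^\nu$, and $x_\sigma$ exists if $x_\lambda$ and
$(x_\lambda)_\nu$ do.
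\item[(iii)] If $x_\nu$ and $x_{-\nu}$ exist, then $x\in V^\nu$.
\end{itemize}
\end{lem}

\begin{proof}
The algebra $\ovl k[V]$ is generated by finitely many simultaneous weight vectors
for $\lambda$ and $\nu$. These give a closed embedding $V\subseteq\mathbb A^r$ in
which $\lambda(a)\nu(b)$ multiplies the $i$th coordinate by $a^{m_i}b^{n_i}$, for
some integers $m_i,n_i$. A limit exists precisely when the coordinates of negative
weight vanish, and it is obtained by setting those of positive weight to zero.
This proves (iii). It also proves (i), since both double limits keep just the
coordinates with $m_i=n_i=0$. For (ii), take $N>\max_i|n_i|$. Then $Nm_i+n_i=0$
exactly when $m_i=n_i=0$, and $Nm_i+n_i<0$ exactly when $m_i<0$ or $m_i=0>n_i$.
\end{proof}

\section{The rational Hilbert-Mumford Theorem}
\label{sec:HM}

Fix $v\in V$ and a cocharacter $\lambda$ that is minimal for $v$. Put
\[
 w=v_\lambda,\qquad X=\{x\in V\mid x_\lambda\text{ exists and equals }w\}.
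\]
Both $v$ and $w$ belong to $X$.

\begin{prop}
\label{prop:key}
Let $x\in X$ and $\mu\in Y_k(G)$, and suppose that $x_\mu$ exists. Then:
\begin{itemize}
\item[(i)] $x_\mu\in G(k)\cdot X$;
\item[(ii)] if $x=w$, then $x_\mu\in U_\mu(k)\cdot w$.
\end{itemize}
\end{prop}

\begin{proof}
Take $u$, $p$ and $\nu=(up)\cdot\mu$ from Lemma~\ref{lem:position}, and let
$y=u\cdot x$. By \eqref{eq:rules},
\[
 y_\lambda=w\qquad\text{and}\qquad
 y_\nu=up\cdot(p^{-1}\cdot x)_\mu=up\cdot x_\mu .
\]
By Lemma~\ref{lem:limits}(i), $w_\nu$ exists and equals $(y_\nu)_\lambda$. Since
$w=v_\lambda$, Lemma~\ref{lem:limits}(ii) gives $\sigma\in Y_k(G)$ such that
$v_\sigma$ exists and $V^\sigma=V^\lambda\cap V^\nu$. Minimality of $\lambda$ forces
$V^\lambda\subseteq V^\nu$. In particular, $\nu$ fixes $w$.

(i). We now have $(y_\nu)_\lambda=w_\nu=w$, that is, $up\cdot x_\mu\in X$.

(ii). Here $y=u\cdot w$, where $u\in U_{-\nu}$ and $\nu$ fixes $w$. So $y_{-\nu}$
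exists, by \eqref{eq:rules}, and Lemma~\ref{lem:limits}(iii) gives $y_\nu=y$. This
says that $up\cdot w_\mu=u\cdot w$, so $w_\mu=p^{-1}\cdot w$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:HM}]
Let $\OO=G(k)\cdot w$. By \eqref{eq:rules}, the limits of a point $g\cdot x$ with
$g\in G(k)$ are the translates by $g$ of the limits of $x$. So
Proposition~\ref{prop:key} shows that $G(k)\cdot X$ and $\OO$ are
cocharacter-closed. Since $w=v_\lambda$ and $v\in X$, we get
\[
 \OO\subseteq\ccc{G(k)\cdot v}\subseteq G(k)\cdot X .
\]
Hence any $G(k)$-orbit that meets $\ccc{G(k)\cdot v}$ contains a point $x$ with
$x_\lambda=w$. If that orbit is cocharacter-closed, then it contains $w$ and so
equals $\OO$.
\end{proof}

The supplementary assertions \cite[Thm.~4.3(iii), Cor.~4.5]{BHMR} follow at once.

\begin{cor}
Every $G(k)$-stable cocharacter-closed set $Z$ that meets $\ccc{G(k)\cdot v}$
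contains $v_\lambda$. For every $v'\in\ccc{G(k)\cdot v}$, the cocharacter-closed
orbit in $\ccc{G(k)\cdot v'}$ is $G(k)\cdot v_\lambda$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(i), each of $Z$ and $G(k)\cdot v'$ contains a point whose
limit along $\lambda$ is $v_\lambda$.
\end{proof}

\begin{rem}
\label{rem:general}
The proof makes no use of a $k$-structure on $V$. Moreover, (F1) and (F3) hold
without reductivity, by the references given. So Theorem~\ref{thm:main} is valid
for every smooth affine $k$-group $G$ in which any two subgroups $P_\lambda$,
$P_\mu$ contain a common maximal $k$-split torus of $G$. This hypothesis cannot
simply be dropped: see Example~\ref{ex:borel}.
\end{rem}

\section{Unipotent conjugacy and Levi ascent}
\label{sec:ascent}

Besides Theorem~\ref{thm:HM}, the technical proposition of \cite{BHMR} is used
there to prove Corollaries~4.2 and 5.1 and the ascent half of Theorem~5.4(ii). The
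next two corollaries contain these results.

\begin{cor}
\label{cor:unip}
Suppose that $G(k)\cdot v$ is cocharacter-closed. If $\mu\in Y_k(G)$ and $v_\mu$
exists, then $v_\mu\in U_\mu(k)\cdot v$.
\end{cor}

\begin{proof}
By \eqref{eq:rules}, it is enough to prove this, for all $\mu$, at one point of the
orbit. The orbit contains the point $w$ of Section~\ref{sec:HM}, and there the
assertion is Proposition~\ref{prop:key}(ii).
\end{proof}

\begin{cor}
\label{cor:levi}
Let $S$ be a $k$-split torus of $G$ that fixes $v$, and let $L=C_G(S)$. Then the
cocharacter $\lambda$ in Theorem~\ref{thm:HM} can be chosen in $Y_k(L)$. In
particular, $G(k)\cdot v$ is cocharacter-closed if $L(k)\cdot v$ is
cocharacter-closed for $L$, or if $S$ is a maximal $k$-split torus of $G$.
\end{cor}

\begin{proof}
Let $G$ act on $W=V\times G$, by conjugation on the second factor. Applying
Lemma~\ref{lem:limits}(ii) repeatedly to a basis of $Y_k(S)$, we find
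$\sigma\in Y_k(S)$ with $W^\sigma=W^S=V^S\times L$. As $\sigma$ fixes $(v,1)$, there
is a cocharacter $\lambda$, minimal for $(v,1)$, with $W^\lambda\subseteq W^\sigma$.
Now $\{v_\lambda\}\times\IM(\lambda)\subseteq W^\lambda$, so $\lambda\in Y_k(L)$. By
Theorem~\ref{thm:main}, the orbit $(G(k)\cdot v_\lambda)\times\{1\}$ is
cocharacter-closed, and hence so is $G(k)\cdot v_\lambda$. For the last sentence,
note that $v_\lambda\in L(k)\cdot v$ in the first case, while in the second
$\IM(\lambda)\subseteq S$ and so $v_\lambda=v$.
\end{proof}

\begin{rem}
We also recover \cite[Prop.~4.1]{BHMR} itself. Suppose that some limit $v_\mu$ lies
outside $U_\mu(k)\cdot v$, and take $S$ and $\lambda$ as in
Corollary~\ref{cor:levi}. By Corollary~\ref{cor:unip}, $G(k)\cdot v$ is not
cocharacter-closed, so $v_\lambda\notin G(k)\cdot v$. Then
$\IM(\lambda)\not\subseteq S$, and $S\IM(\lambda)$ is a $k$-split torus that fixes
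$v_\lambda$ and has larger dimension than $S$. The separate results of \cite{BHMR}
on $k$-defined stabilizers and Galois ascent need further arguments, which we do
not revisit.
\end{rem}

\section{Examples}
\label{sec:ex}

The first example shows what minimality means for modules.

\begin{ex}
Let $G=\GL_n$ act on $V=(\Mat_n)^r$, $r\geq1$, by simultaneous conjugation. A point
$v\in V(k)$ makes $M=k^n$ a module over the free $k$-algebra on $r$ generators. A
cocharacter $\lambda\in Y_k(G)$ is a vector space grading $M=\bigoplus_i M_i$, and
$V^\lambda$ consists of the tuples that preserve the grading. The limit $v_\lambda$
exists precisely when each $\bigoplus_{i\geq j}M_i$ is a submodule, and it is then
the associated graded module. If $\lambda$ is minimal for $v$, every non-zero
quotient of this filtration is simple, since otherwise we could refine the grading
and shrink $V^\lambda$. Thus $v_\lambda$ is the semisimplification of $M$.
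\end{ex}

The second shows that uniqueness can fail for non-reductive groups.

\begin{ex}
\label{ex:borel}
Let the upper triangular subgroup $B$ of $\GL_2$ act on $\Mat_2$ by conjugation.
The matrices $\smat{1}{0}{1}{0}$ and $\smat{0}{0}{1}{1}$ are conjugate under
$\smat{1}{-1}{0}{1}\in B(k)$. Their limits along $a\mapsto\smat{1}{0}{0}{a}$ are
$\smat{1}{0}{0}{0}$ and $\smat{0}{0}{0}{1}$, with $B(k)$-orbits
\[
 \left\{\smat{1}{c}{0}{0}\mid c\in k\right\}\qquad\text{and}\qquad
 \left\{\smat{0}{c}{0}{1}\mid c\in k\right\}.
\]
Each of these is the set of $k$-points of a closed $B$-stable line, so each is
cocharacter-closed. Both lie in the cocharacter-closure of a single $B(k)$-orbit.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BBMRV}
M.~Bate, S.~B\"ohm, B.~Martin, G.~R\"ohrle, L.~Voggesberger,
\emph{Complete reducibility for Lie subalgebras and semisimplification},
arXiv:2305.00841.

\bibitem{BHMR}
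M.~Bate, S.~Herpel, B.~Martin, G.~R\"ohrle,
\emph{Cocharacter-closure and the rational Hilbert-Mumford Theorem},
Math. Z. \textbf{287} (2017), 39--72; arXiv:1411.7849.

\bibitem{BMR}
M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{Semisimplification for subgroups of reductive algebraic groups},
Forum Math. Sigma \textbf{8} (2020), e43.

\bibitem{BMRT}
M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange,
\emph{Closed orbits and uniform $S$-instability in geometric invariant theory},
Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673.

\bibitem{borel}
A.~Borel,
\emph{Linear algebraic groups}, 2nd ed.,
Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{CGP}
B.~Conrad, O.~Gabber, G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed.,
Cambridge University Press, 2015.

\bibitem{kempf}
G.~R.~Kempf,
\emph{Instability in invariant theory},
Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{levy}
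J.~Levy,
\emph{Rationality and the Jordan-Gatti-Viniberghi decomposition},
Canad. Math. Bull. \textbf{57} (2014); arXiv:1201.3971.

\bibitem{serre}
J-P.~Serre,
\emph{Compl\`ete r\'eductibilit\'e},
S\'eminaire Bourbaki 2003--2004, Exp.~932, Ast\'erisque \textbf{299} (2005).

\end{thebibliography}

\end{document}
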